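\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title[Oscillations of the SIRS process]{Sustained oscillations of the SIRS process\\ on small-world graphs}
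\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rigorous work on the Susceptible-Infected-Recovered-Susceptible (SIRS) process on networks has concentrated on how long the infection survives. We study what it does while it survives. The mean-field equations converge to an equilibrium. Pair approximations predict oscillations, but simulations of the Markov process on random regular graphs have not confirmed them.

We prove that the Markovian SIRS process has undamped macroscopic oscillations on a family of graphs of maximum degree three. Each graph is a ring of $n$ vertices with random shortcuts. Transmission along the ring is fast, shortcuts are hard to cross, and immunity is long. If an explicit reproduction number is below one, the infection dies out in time $O(\log n)$. If it is above one, the process goes through $e^{\Omega(n)}$ epidemic waves. Each wave infects at least an explicit fraction of the ring, and between waves almost everyone becomes susceptible again. The result covers the cycle with a random matching, with two infection rates, and the standard single-rate process on its subdivisions. On the limiting infinite trees, the law of the process does not converge as time tends to infinity.
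\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to show that the SIRS process on a sparse network need not approach a steady state. On small-world graphs it produces recurring epidemic waves, with no seasonal forcing and no built-in delay.

Let $G=(V,E)$ be a graph with an infection rate $\la_e$ on each edge. In the SIRS process each vertex is susceptible, infected or immune, and the following transitions occur independently.
\begin{itemize}
\item An infected vertex makes infection attempts along each incident edge $e$ at rate $\la_e$. An attempt infects the other endpoint if that endpoint is susceptible.
\item An infected vertex becomes immune at rate $1$.
\item An immune vertex becomes susceptible at rate $\alpha$.
\end{itemize}
In the standard model all the rates $\la_e$ equal a single number $\la$.

Without immunity this is the SIS or contact process. That process is monotone, so its law converges when all vertices are initially infected \cite{Lig}. The SIRS process is not monotone, and much less is known. Durrett and Neuhauser \cite{DN} constructed a nontrivial stationary distribution on $\Z^2$. Friedrich, G\"obel, Klodt, Krejca and Pappik \cite{FGKKP} proved long survival on expanders and a polynomial upper bound on stars. Lam, Nguyen and Yang then found the exact order on stars, as a step towards random networks.

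\begin{theorem}[\cite{LNY}]
Fix $\alpha>0$. For $C(\alpha)/\sqrt n\le\la\le1/2$ and large $n$, the SIRS process on the star with $n$ leaves, started from the infected root, has expected survival time of order $(\la^2n)^\alpha+\log n$.
\end{theorem}

Long survival has since been proved on connected stars \cite{GKK}, on power-law configuration models at all rates \cite{HDM,LN}, and on general supercritical configuration models when $\la$ and $\alpha$ are large \cite{LN}.

These results do not say whether the surviving infection is steady or comes in waves, which is one of the main questions asked of the model. In the homogeneous mean-field equations all oscillations are damped. Periodic solutions appear if the immune period has fixed length or several stages \cite{HSD}. Kuperman and Abramson \cite{KA} observed sustained oscillations in simulations on small-world graphs, again with periods of fixed length. For the Markov process, the pair approximation predicts limit cycles when immunity is long \cite{RN1,JKPS}. Rozhnova and Nunes, however, saw only extinction or damped oscillations in simulations on random regular graphs \cite{RN1}, and suggested that the cycles are an artifact of the approximation \cite{RN2}. Whether they can be detected in the network model is raised again in \cite{JKPS}. We know of no earlier proof of sustained oscillation for the Markovian SIRS process on any family of graphs.

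We work on the following \emph{small-world graph} $G(n,L,\ell)$, where $2L$ divides $n$. Start from the \emph{ring} $\Z/n\Z$ and call the multiples of $L$ \emph{junctions}. Choose a uniform perfect matching of the junctions, and join each matched pair by a new path of $\ell$ edges, called a \emph{shortcut}. Ring edges have rate $\la$ and shortcut edges have rate $\mu$. For $L=\ell=1$ this is the cycle with a random matching \cite{BC}. The contact process with two rates on such small worlds was studied in \cite{DJ}. Put
\[
p:=\Big(\frac{\mu}{1+\mu}\Big)^{\ell},\qquad \cR:=\frac{2\la p}{L}.
\]
An outbreak on a susceptible ring reaches about $2\la/L$ junctions on average and crosses each of their shortcuts with probability about $p$, so $\cR$ is a reproduction number. For $\cR>1$, let $z=z(\cR)\in(0,1)$ be the solution of
\[
1-z=(1+\cR z/2)^{-2}.
\]
This is a final size equation of the type found for SIR epidemics with two levels of mixing in \cite{BMS}. Note that $z\to1$ as $\cR\to\infty$.

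\begin{theorem}\label{thm:main}
Fix a compact interval $K\subset(1,\infty)$ and $\ep\in(0,1)$. There is $p_0>0$, and for each $A\ge1$ there is $\la_0$, such that the following holds whenever
\begin{equation}\label{eq:regime}
\cR\in K,\qquad p\le p_0,\qquad \ell\le A(1+\mu),\qquad \la\ge\max\{\la_0,\mu\}.
\end{equation}
There are $\alpha_0,c,C>0$ and an integer $b$, and for each $\alpha\in(0,\alpha_0]$ there is $c_\alpha>0$, such that $G(n,L,\ell)$ has the property below with probability tending to one as $n\to\infty$ along multiples of $2b$.

Start with any set of at least $\ep n$ ring vertices infected and all other vertices susceptible. Then, with probability at least $1-e^{-c_\alpha n}$, there are times $0=s_0<t_1<s_1<t_2<\cdots$ such that for every $1\le j\le e^{c_\alpha n}$:
\begin{enumerate}
\item[(i)] at least $(z-\ep)n$ ring vertices are infected during $[t_j-C,t_j]$ and are not susceptible at time $t_j$;
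\item[(ii)] at most $e^{-c/\alpha}n$ vertices are infected at some time in $[t_j+1/\alpha,s_j]$;
\item[(iii)] all but at most $\ep n$ vertices are susceptible at time $s_j$;
\item[(iv)] $(\log\la)/\alpha\le s_j-s_{j-1}\le C/\alpha$.
\end{enumerate}
\end{theorem}

The threshold $\cR=1$ is sharp.

\begin{theorem}\label{thm:sub}
If $\cR<1$, there are $\alpha_0,C>0$ such that, for $\alpha\le\alpha_0$, every matching and every initial configuration, the expected survival time on $G(n,L,\ell)$ is at most $C\log n$.
\end{theorem}

\begin{remark}\label{rem:cases}
Two cases of \eqref{eq:regime} are of particular interest.

(a) \emph{The cycle with a random matching.} Take $L=\ell=A=1$, fix $\cR$, and define $\mu$ by $\mu/(1+\mu)=\cR/(2\la)$. For every $\cR>1$, \eqref{eq:regime} holds once $\la$ is large. So on this $3$-regular graph, with $\la$ large and then $\alpha$ small, the process dies out quickly if $\cR<1$ and oscillates if $\cR>1$.

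(b) \emph{The standard single-rate process.} Take $\mu=\la$. Fix $a>\log(1/p_0)$ and an interior point $\cR_*$ of $K$, and put $A=a+1$, $\ell=\lceil a\la\rceil$ and $L=\lceil2\la p/\cR_*\rceil$. As $\la\to\infty$ we have $p\to e^{-a}$ and $\cR\to\cR_*$, so \eqref{eq:regime} holds. Thus the process of \cite{FGKKP,LNY}, with fixed $\la$ and $\alpha$, oscillates on a sequence of unweighted graphs of maximum degree three.
\end{remark}

The local limit of $G(n,L,\ell)$ is a tree $\mathbb T(L,\ell)$. It consists of copies of $\Z$, which we call lines, in which each multiple of $L$ is joined by a shortcut to a junction of another line. In particular $\mathbb T(1,1)$ is the $3$-regular tree.

\begin{theorem}\label{thm:tree}
Let the parameters be as in Theorem \ref{thm:main}, with $\alpha\le\alpha_0$. Start the process on $\mathbb T(L,\ell)$ with the line vertices infected and all others susceptible. Let $s(t)$ be the probability of being susceptible at time $t$, averaged over $L$ consecutive vertices of a line. In every time interval of length $2C/\alpha$, the function $s$ takes a value at least $1-\ep$ and a value at most $1-z+\ep$. In particular, if $\ep<z/2$, the law of the process does not converge as $t\to\infty$.
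\end{theorem}

We do not show that the limiting dynamics is exactly periodic. Our results also leave open the case of random regular graphs with a single rate.

Section \ref{sec:prelim} sets up the notation and reduces the analysis to a single round. Section \ref{sec:upper} proves upper bounds on the infection, including Theorem \ref{thm:sub}. Section \ref{sec:lower} proves the lower bounds that produce a wave. Section \ref{sec:close} completes the proofs of Theorems \ref{thm:main} and \ref{thm:tree}. Two auxiliary lemmas are proved in the appendices.

\subsection{High-level proof sketch}
Each vertex loses its immunity at an exponential time, but the ring turns these times into a delay. A typical outbreak needs a susceptible interval of length of order $\la$, and one immune vertex is enough to cut it. Such intervals reappear only at time $(\log\la+O(1))/\alpha$ after a wave. Until then the infection decays exponentially. It is then so rare that the population becomes almost entirely susceptible before it has grown back, and the next wave resembles the first.

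The difficulty is to repeat this indefinitely. After many waves we have no description of the correlations in the configuration, and there is no monotonicity. In particular, a small region could fall out of phase and keep the infection going between waves. We therefore prove estimates that hold for every configuration in a deterministic class. The decay is an $\ell^2$ bound for non-backtracking walks. Because the shortcuts are weak and form an expander between blocks of the ring, this bound depends only on the averaged gaps between immune vertices, and not on where those gaps lie.

The second difficulty is to restart the wave. At the end of a trough the infected vertices are far fewer than the immune ones, and they could all be enclosed by immune vertices. To exclude this, we reveal the history of the process without its recovery times. Each recently infected vertex that is not yet susceptible is then still infected with a probability bounded below, independently of the others. Enough of these vertices are next to a large region that is free of immunity.

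\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
We write $I_t$ for the set of infected vertices. Constants $c,C>0$ may change from line to line. They may depend on $K,\ep,A,\la,\mu,L,\ell$, but not on $\alpha$, $n$, the matching or the initial configuration. An event holds \emph{with exponentially high probability} (w.e.h.p.) if it fails with probability at most $e^{-c'n}$ for large $n$, where $c'>0$ may also depend on $\alpha$. The symbol $o(1)$ refers to $n\to\infty$, uniformly in the initial configuration and over bounded time intervals. The operator norm on $\ell^q$ is $\|\cdot\|_q$.

\subsection{SIRS process}
Each vertex carries a Poisson process of \emph{waning marks} of rate $\alpha$. An immune vertex becomes susceptible at its next mark. An \emph{episode} of a vertex begins when it gets infected, or at time $0$ if it is initially infected, and ends when it becomes susceptible. Each episode uses its own independent clocks for recovery and for infection attempts.

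For the first episode of $v$, let $\xi_v\sim\mathrm{Exp}(1)$ be the infectious period. For a directed edge $e$ with tail $v$, let $\omega_e\sim\mathrm{Exp}(\la_e)$ be the \emph{delay} until the first attempt along $e$. These are the \emph{first clocks} of $v$, and they are sampled whether or not $v$ is ever infected. Call $e$ \emph{open} if $\omega_e<\xi_v$. Let $\tau(v)$ be the first time at which $v$ is infected, and let $\tau(\Lambda)=\min_{v\in\Lambda}\tau(v)$. If $e$ goes from $u$ to $v$, then
\begin{equation}\label{eq:closure}
\tau(v)\le\tau(u)+\omega_e\quad\text{whenever $e$ is open and $v$ is not immune at time $0$.}
\end{equation}
Indeed, such a vertex $v$ is susceptible until its first infection.

\subsection{Blocks}
Let $\delta_0$ be the constant of Lemma \ref{lm:param} below, and put
\[
M=\lceil\delta_0^{-2}\rceil,\qquad k=\lfloor\delta_0\la/L\rfloor,\qquad b=kL,\qquad\delta=b/\la,\qquad N=n/b.
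\]
For small $p_0$ we have
\begin{equation}\label{eq:pk}
\delta_0/2\le\delta\le\delta_0,\qquad pk=\delta\cR/2,\qquad k\ge\delta_0/(4p).
\end{equation}
Cut the ring into $N$ \emph{blocks} of $b$ consecutive vertices, indexed by $\Z/N\Z$. Each contains $k$ junctions. For a set $X$ of blocks, $\cN(X)$ is the set of blocks within distance $M$ of $X$ in $\Z/N\Z$. A \emph{$d$-stretch} is a set of $d$ consecutive blocks, and $q_d(X)$ is the fraction of the $N$ such stretches that are disjoint from $X$. Thus $q_1(X)=1-|X|/N$, and
\begin{equation}\label{eq:qd}
q_d(X')\le q_d(X)+d\,|X\setminus X'|/N .
\end{equation}

A block is \emph{right-open} if the ring edge from $v$ to $v+1$ is open for each of its vertices $v$. Define \emph{left-open} symmetrically, and call a block \emph{open} if it is both. A block is right-open with probability $(1+1/\la)^{-b}\ge e^{-\delta}$, and open with probability at least $1-2\delta$. The \emph{catchment} $\cC(I)$ of a stretch $I=\{i+1,\dots,i+d\}$ consists of
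\begin{itemize}
\item the open blocks of $I$;
\item the blocks $i+1-m$, $1\le m\le M$, such that $i+1$ is open and $i+1-m,\dots,i$ are right-open;
\item the blocks defined symmetrically to the right of $I$.
\end{itemize}
From any vertex in the catchment, open paths lead to all the vertices of some block of $I$. For a $d$-stretch $I$ with $d\le M$, put
\[
\chi_d=\delta|\cC(I)|,\qquad\psi_d(x)=\E\exp(-\cR x\chi_d/2).
\]

\begin{lemma}\label{lm:param}
There are $\eta\in(0,1/2)$ and $\delta_0\in(0,1/(8\max K))$, depending only on $K$ and $\ep$, and for each $\cR\in K$ there is $z_1\in[\max\{z-\ep,\eta\},1)$, such that
\begin{gather}
1-\psi_1(x)\ge(1+\eta)x\quad(0\le x\le z_1),\qquad \frac{\cR}{2}\,\E\chi_1\ge1+\eta,\label{eq:super}\\
2\delta\cR+\delta\cR\sum_{d\ge1}e^{-(1-\eta)\delta d}\,\psi_{\min\{d,M\}}(z_1)\le1-\eta.\label{eq:dual}
\end{gather}
\end{lemma}
The proof is in Appendix \ref{app:param}. Informally, \eqref{eq:super} says that a wave grows until it covers a fraction $z_1$ of the ring, and \eqref{eq:dual} says that what it leaves behind is subcritical.

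The remaining constants are chosen in the order
\[
(K,\ep),\quad(\eta,\delta_0,M),\quad\nu,\quad\zeta,\quad\kappa,\quad p_0,\quad A,\quad B,\quad\la_0,\quad(\la,\mu,L,\ell),\quad\alpha_0 .
\]
Each of $\nu,\zeta,\kappa,p_0,\alpha_0$ is small enough, and each of $B,\la_0$ is large enough, in terms of everything to its left. The number $A\ge1$ is arbitrary. We then fix $\alpha\le\alpha_0$ and take $n$ large. Set
\[
D=\frac{12MA}{\kappa},\qquad\theta_0=\frac{\eta}{8A},\qquad\Theta=2\max K,\qquad T_1=\frac{\log\la-B}{\alpha},\qquad T_2=\frac{\log\la+B}{\alpha}.
\]

\subsection{Rounds of the process}
A shortcut is \emph{clean} in a configuration if all its interior vertices are susceptible. Given an initial configuration and a set $U$ of blocks, let $Z_t$ be the set of blocks of $U$ in which every vertex $v$ has $\tau(v)\le t$. Put
\[
u(t)=\E|Z_t|/N,\qquad U^\circ=\{j:\cN(j)\subseteq U\}.
\]
\begin{definition}
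A configuration is \emph{$\rho$-ready} if there is a set $U$ of blocks such that
\begin{enumerate}
\item[(R1)] $|U|\ge(1-\kappa)N$, and no block of $U$ contains an immune vertex;
\item[(R2)] each block of $U$ has at least $(1-\kappa)k$ junctions with a clean shortcut leading to $U^\circ$;
\item[(R3)] $u(D)\ge\rho$.
\end{enumerate}
\end{definition}
A round leads from one ready configuration to the next. The following proposition holds for every matching that satisfies \eqref{eq:gap} below.

\begin{proposition}\label{prop:round}
Let $C_2$ be a sufficiently large constant and let $\rho=e^{-C_2/\alpha}$. For every $\rho$-ready initial configuration there is a deterministic multiple $t_*$ of $D$, with $0<t_*\le C/\alpha$, such that w.e.h.p.\ the following hold. Statements (i)--(iii) of Theorem \ref{thm:main} are true with $t_j=t_*$ and $s_j=t_*+T_2$, and the configuration at time $t_*+T_2$ is $\rho$-ready.
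\end{proposition}

\subsection{Probabilistic tools}
Let $kP(i,j)$ be the number of junctions of block $i$ that are matched into block $j$. Let $\Pi$ be the $N\times N$ matrix with all entries $1/N$. Then $kP$ is the adjacency matrix of the $k$-regular configuration model. By Friedman's theorem, with probability tending to one all its eigenvalues but the top one have modulus at most $2\sqrt{k-1}+1$. For the configuration model, this follows from the theorem in \cite[Section 2.2]{Bor} and the Ihara--Bass formula. From now on we fix a matching with
\begin{equation}\label{eq:gap}
\|P-\Pi\|_2\le\gamma:=3/\sqrt k .
\end{equation}
By \eqref{eq:pk}, $\gamma$ is as small as we wish in terms of $\kappa$. If $e(X,X')$ is the number of junctions in $X$ that are matched into $X'$, then \eqref{eq:gap} gives
\begin{equation}\label{eq:mix}
e(X,X')\le k|X|\Big(\frac{|X'|}{N}+\gamma\sqrt{|X'|/|X|}\Big).
\end{equation}

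We also use the following standard concentration bound, proved in Appendix \ref{app:conc}.
\begin{lemma}\label{lm:conc}
Fix $t,r,\ep'>0$ and a deterministic initial configuration. For each vertex $v$, let $F_v$ be an event determined by the trajectory and the waning marks within distance $r$ of $v$ up to time $t$. Then w.e.h.p.\ $\sum_v1_{F_v}$ is within $\ep'n$ of its mean, uniformly in the initial configuration and in the events.
\end{lemma}

\section{Proof of the upper bounds: extinction and the trough}\label{sec:upper}
\subsection{General strategy}
When $\alpha$ is small, the infection rarely returns along the edge it has just crossed. We therefore bound it by a sum over non-backtracking walks. An $\ell^\infty$ estimate of this sum gives Theorem \ref{thm:sub} and a crude bound on growth. An $\ell^2$ estimate gives the decay after a wave.

\subsection{A non-backtracking bound}
Fix $\theta\le1/2$ and a set $W$ of ring vertices. Give a directed edge $e$ the weight $w_e=0$ if its head is in $W$, and $w_e=\la_e/(\la_e+1-\theta)$ otherwise. The weight of a walk is the product of its edge weights. Let $\mathbf N(u,v)$ be the total weight of the non-backtracking walks of positive length from $u$ to $v$. The next lemma adapts the moment inequality that Masuda, Preciado and Ogura \cite{MPO} proved for the SIS process.

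\begin{lemma}\label{lm:lyap}
Consider a process with the infection and recovery rates of the SIRS process. Suppose that, during $[0,T]$, no vertex of $W$ is susceptible and each immune vertex becomes susceptible with intensity at most $2\alpha$. If $\|\mathbf N\|_q\le C_0$ and $\alpha\le(1-\theta)/(4C_0)$, then for $t\le T$,
\[
\E|I_t|\le2(1+C_0)e^{-\theta t}\times\begin{cases}|I_0|&\text{if }q=\infty,\\|V|&\text{if }q=2.\end{cases}
\]
\end{lemma}
\begin{proof}
The Neumann series gives a solution $a\ge1$ of $a=1+\frac{2\alpha}{1-\theta}\mathbf Na$ with $\|a\|_q\le2\|1\|_q$. Let $h(e)$ be the sum, over non-backtracking walks starting with $e$, of the weight of the walk times the value of $a$ at its endpoint. Then the sum of $h$ over the edges out of $u$ is $(\mathbf Na)(u)$. If $e$ has head $v$ and reversal $\bar e$, then
\[
h(e)=w_e\Big(a(v)+\sum_{f\text{ out of }v,\ f\ne\bar e}h(f)\Big).
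\]
Call a directed edge \emph{active} if its tail is infected and its head is susceptible, and set
\[
\Phi_t=\sum_{v\in I_t}a(v)+\sum_{e\text{ active at time }t}h(e).
\]
Recoveries contribute $-\Phi_t$ to the drift of $\Phi_t$. An infection along an active edge $e$ occurs at rate $\la_e$ and increases $\Phi_t$ by at most $h(e)/w_e-h(e)=(1-\theta)h(e)/\la_e$. Losses of immunity contribute at most $2\alpha\sum_{u\in I_t}(\mathbf Na)(u)\le(1-\theta)\sum_{u\in I_t}a(u)$. The total drift is therefore at most $-\theta\Phi_t$, and
\[
\E|I_t|\le\E\Phi_t\le e^{-\theta t}\sum_{u\in I_0}(a+\mathbf Na)(u).
\]
H\"older's inequality finishes the proof.
\end{proof}

To estimate $\mathbf N$, write $w=\la/(\la+1-\theta)<1$. A full crossing of a shortcut has weight at most
\begin{equation}\label{eq:ptheta}
p_\theta:=p\Big(1-\frac{\theta}{1+\mu}\Big)^{-\ell}\le p\,e^{2A\theta_+},\qquad\theta_+=\max\{\theta,0\}.
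\end{equation}
Let $\mathbf M$ be the permutation matrix of the matching. For junctions $x,y$, let $\mathbf G(x,y)$ be the total weight of the non-backtracking walks of positive length from $x$ to $y$ that stay on the ring. Let $\mathbf N_0$ be the weight matrix of the non-backtracking walks, possibly empty, that do not fully cross a shortcut. Its row and column sums are bounded independently of $n$. Cutting a walk at its full crossings gives, entry by entry,
\[
\mathbf N\le\mathbf N_0+\sum_{m\ge0}\mathbf N_0\,p_\theta\mathbf M\,(p_\theta\mathbf G\mathbf M)^m\,\mathbf N_0 .
\]
Hence
\begin{equation}\label{eq:decomp}
\|\mathbf N\|_q\le C\sum_{m\ge0}\|(p_\theta\mathbf G\mathbf M)^m\|_q,\qquad q\in\{2,\infty\}.
\end{equation}

\begin{corollary}\label{cor:crude}
Suppose that $\ell\le A(1+\mu)$, $\theta\le1/2$ and $\cR e^{2A\theta_+}<1-\theta$. For small $\alpha$, every matching and every initial configuration, $\E|I_t|\le Ce^{-\theta t}|I_0|$ for all $t$.
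\end{corollary}
\begin{proof}
Take $W=\varnothing$. By Bernoulli's inequality, the row sums of $\mathbf G$ are $2/(w^{-L}-1)\le2\la/(L(1-\theta))$. So $\|p_\theta\mathbf G\mathbf M\|_\infty\le\cR e^{2A\theta_+}/(1-\theta)<1$. Now apply \eqref{eq:decomp} and Lemma \ref{lm:lyap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Corollary \ref{cor:crude} applies with $A=\ell$ and some $\theta>0$. Thus $\P(I_t\ne\varnothing)\le\min\{1,Cne^{-\theta t}\}$, and we integrate over $t$.
\end{proof}

\subsection{The trough}
We return to the regime \eqref{eq:regime}. Call a set $\cB$ of blocks a \emph{firebreak} if
\[
q_d(\cB)\le\psi_d(z_1)+5M\zeta\qquad\text{for all }1\le d\le M.
\]
By \eqref{eq:super} and $5M\zeta\le\eta^2\le\eta z_1$, every firebreak satisfies
\begin{equation}\label{eq:sizeB}
|\cB|\ge z_1N\ge\eta N .
\end{equation}

\begin{lemma}\label{lm:trough}
Suppose that initially there is a firebreak $\cB$ containing no susceptible vertex. Then w.e.h.p.\ at most $e^{-\theta_0/(2\alpha)}n$ vertices are infected at some time in $[1/\alpha,T_2]$.
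\end{lemma}
\begin{proof}
\emph{Step 1: vertices that stay non-susceptible.} Let $W$ be the set of vertices in $\cB$ with no waning mark in $[0,T_1+1/\alpha]$, and let $\cW$ be the set of blocks that meet $W$. Each vertex in $\cB$ belongs to $W$ independently with probability $e^{B-1}/\la$. So a block of $\cB$ misses $W$ with probability at most $\exp(-\delta e^{B-1})\le\zeta/2$, and w.e.h.p.\ $|\cB\setminus\cW|\le\zeta N$. On this event, \eqref{eq:qd} and the monotonicity of $q_d$ in $d$ give
\begin{equation}\label{eq:walls}
q_d(\cW)\le\psi_{\min\{d,M\}}(z_1)+6M\zeta\qquad(d\ge1).
\end{equation}
Condition on a set $W$ satisfying \eqref{eq:walls}. Its vertices are never susceptible during $[0,T_1]$. During that period the waning marks of any other vertex have intensity at most $\alpha/(1-e^{-1})\le2\alpha$. So we may use Lemma \ref{lm:lyap} with $\theta=\theta_0$, once $\|\mathbf N\|_2$ is bounded.

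\emph{Step 2: the $\ell^2$ bound.} Define a symmetric matrix on the blocks by
\[
g(i,j)=p_{\theta_0}k\Big(1_{\{i=j\}}+\sum_{\pm}\sum_{d\ge0}w^{db}\,1_{\{j=i\pm(d+1)\}}\,1_{\{i\pm1,\dots,i\pm d\,\notin\,\cW\}}\Big).
\]
A ring walk that passes through $d$ whole blocks has length at least $db$, and it has weight zero if one of them lies in $\cW$. Hence $p_{\theta_0}\mathbf G\le k^{-1}\mathbf S^{\top}g\,\mathbf S$ entry by entry, where $\mathbf S$ is the block--junction incidence matrix. Since $\mathbf S\mathbf M\mathbf S^{\top}=kP$ and $\|\mathbf S\|_2^2=k$,
\begin{equation}\label{eq:toblocks}
\|(p_{\theta_0}\mathbf G\mathbf M)^m\|_2\le\|g(Pg)^{m-1}\|_2\qquad(m\ge1).
\end{equation}
By \eqref{eq:pk} and \eqref{eq:ptheta}, $p_{\theta_0}k\le e^{\eta/4}\delta\cR/2$. Also $w^b\le\exp(-b(1-\theta_0)/(\la+1))\le e^{-(1-\eta)\delta}$, and $\delta\sum_{d\ge1}e^{-(1-\eta)\delta d}\le2$. So the row sums of $g$, and therefore $\|g\|_2$, are at most $\Gamma:=5\max K$. By \eqref{eq:walls} and \eqref{eq:dual}, the average row sum $r$ satisfies
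\[
r=p_{\theta_0}k\Big(3+2\sum_{d\ge1}w^{db}q_d(\cW)\Big)\le e^{\eta/4}(1-\eta+12\cR M\zeta)\le1-\eta/2 .
\]
We have $\Pi g\Pi=r\Pi$. Writing $P=\Pi+(P-\Pi)$ and expanding, we get
\[
\|(Pg)^m\|_2\le r^{m-1}\Gamma+\big((1+\gamma)^m-1\big)\Gamma^m .
\]
Choose $m=m(K,\eta)$ so that the first term is at most $1/4$. The second term is then at most $1/4$, because $\gamma$ is small. Hence the norms of the powers of $Pg$ have a bounded sum, and \eqref{eq:decomp} and \eqref{eq:toblocks} give $\|\mathbf N\|_2\le C$.

\emph{Step 3: conclusion.} Apply Lemma \ref{lm:lyap} and remove the conditioning. For large $n$ this gives $\E|I_t|\le Cne^{-\theta_0t}$ for $t\le T_1$. Corollary \ref{cor:crude} with $\theta=-\Theta$, applied from time $T_1$, then gives
\[
\E|I_t|\le Cn\exp(-\theta_0T_1+2B\Theta/\alpha)\qquad(T_1\le t\le T_2).
\]
Take $\log\la_0\ge B+1+2B\Theta/\theta_0$. Then $\E|I_t|\le Cne^{-\theta_0/\alpha}$ throughout $[1/\alpha,T_2]$. New infections occur at rate at most $3\la|I_t|$. So the expected number of vertices infected at some time in this interval is at most
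\[
C(1+3\la T_2)\,ne^{-\theta_0/\alpha}\le\tfrac12ne^{-\theta_0/(2\alpha)} .
\]
Lemma \ref{lm:conc} completes the proof.
\end{proof}

\section{Proof of the lower bounds: the wave}\label{sec:lower}
\subsection{General strategy}
In this section the initial configuration satisfies (R1) and (R2) for a fixed set $U$, and ``clean'' refers to time $0$. We prove two recursions for $u(t)$. The first has only multiplicative errors, up to $o(1)$, and carries $u$ from $\rho$ to $\zeta$. The second has a small additive error and carries $u$ from $\zeta$ to $z_1$ in a time that does not depend on $\alpha$. This bounded time is what synchronizes the population.

\subsection{Trials along shortcuts}
A set of at most $3M$ blocks is \emph{fast} if the delays of the directed ring edges with tail in it sum to at most $D/2$. This sum has mean at most $6M\delta$, so the set is fast with probability at least $1-\kappa$.

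Let $Y_t$ be the set of blocks of $U$ that contain a vertex $v$ with $\tau(v)\le t$. The time at which a block is first reached does not depend on its own first clocks. A block is open and fast with probability at least $1-2\delta-\kappa\ge1/2$. By \eqref{eq:closure},
\begin{equation}\label{eq:touch}
\E|Y_t|\le2Nu(t+D).
\end{equation}

A directed shortcut is \emph{successful} if all its edges are open in its direction and their delays sum to at most $D/2$. Given that the edges are open, this sum has mean $\ell/(1+\mu)\le A$. So the probability $p'$ of success satisfies $(1-\kappa)p\le p'\le p$.

Let $\Lambda\subseteq\Lambda'$ be sets of ring vertices. Let $\cE$ be a set of clean directed shortcuts with heads in $\Lambda$ and tails outside $\Lambda'$. If $\sigma\in\cE$ has tail $x$ and $\tau(x)<\tau(\Lambda)$, we say that $\sigma$ is \emph{tried} at time $\tau(x)$. List the trials chronologically, breaking ties in a fixed order.

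\begin{lemma}\label{lm:trials}
\textup{(a)} The event that $\sigma$ is tried, and on this event the list of trials up to $\sigma$ with their times, do not depend on the first clocks of $\Lambda$, of the tail of $\sigma$, or of the interior of $\sigma$.

\textup{(b)} Condition on the first clocks of $\Lambda'$, on the first $j$ tried shortcuts and their times, and on which of the first $j-1$ are successful. Then the $j$th is successful with probability $p'$.
\end{lemma}
\begin{proof}
The interior of a clean shortcut cannot be infected before one of its ends. So none of the clocks in (a) is used before time $\min\{\tau(x),\tau(\Lambda)\}$, which proves (a). The success of $\sigma$ is a function of the first clocks of its tail and interior. These vertices lie outside $\Lambda'$ and outside all the other shortcuts. Hence (b) follows from (a).
\end{proof}

\subsection{Growth from a small density}
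\begin{lemma}\label{lm:small}
If $u(t+D)\le\zeta$, then $u(t+D)\ge(1+\eta/2)u(t)-o(1)$.
\end{lemma}
\begin{proof}
Fix $i\in U$. Let $\Lambda'$ be the union of the blocks of $\cN(i)$, and let $\Lambda=\Lambda_i$ be the union of those in $\cN(i)\cap U$. Let $\cE$ consist of the clean shortcuts from $U\setminus\cN(i)$ to $\cN(i)\cap U^\circ$. Put $m_0=\lfloor\nu/p\rfloor\ge\nu/(2p)$. Let $\cT$ be the set of those among the first $m_0$ trials that take place by time $t$.

For a shortcut $\sigma$ with head in a block $j\in\cN(i)$, put $\pi_i(\sigma)=\P(j\in\cC(\{i\}))\ge e^{-M}/2$. For $\sigma\in\cE$, let $H_\sigma$ be the event that $\sigma\in\cT$, $\sigma$ is successful, $j\in\cC(\{i\})$, and $\Lambda$ is fast. Since $j\in U^\circ$, all blocks from $j$ to $i$ lie in $\Lambda$. So $H_\sigma$ implies $i\in Z_{t+D}$, by \eqref{eq:closure}. Lemma \ref{lm:trials} gives
\[
\P(H_\sigma)\ge\P(\sigma\in\cT)\,p'\,(\pi_i(\sigma)-\kappa),\qquad\sum_{\{\sigma,\sigma'\}}\P(H_\sigma\cap H_{\sigma'})\le p'\,pm_0\,\E|\cT|,
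\]
where the sum is over unordered pairs of distinct shortcuts. We have $\kappa+pm_0\le2\nu\le\eta e^{-M}/20$, so Bonferroni's inequality yields
\begin{equation}\label{eq:bonf}
\P(i\in Z_{t+D})\ge(1-\eta/10)\,p'\,\E\sum_{\sigma\in\cT}\pi_i(\sigma).
\end{equation}

Let $m_i$ be the number of directed shortcuts from $Y_t$ to $\cN(i)$. Let $\cE_i^+$ be the set of clean shortcuts from $Z_t$ to $\cN(i)\cap U^\circ$, so that $|\cE_i^+|\le m_i$. If $\tau(\Lambda_i)>t$ and $m_i\le m_0$, then $\cE_i^+\subseteq\cT$. Therefore
\begin{equation}\label{eq:three}
\sum_{\sigma\in\cT}\pi_i(\sigma)\ge\sum_{\sigma\in\cE_i^+}\pi_i(\sigma)-m_01_{\{\tau(\Lambda_i)\le t\}}-\frac{m_i^2}{m_0}.
\end{equation}
We multiply the three terms on the right by $p$ and sum over $i\in U$. A shortcut with head in $U^\circ$ contributes $\sum_i\pi_i(\sigma)=\E\chi_1/\delta$ to the first sum. By (R2), \eqref{eq:pk} and \eqref{eq:super}, the first term gives at least
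\[
(1-\kappa)\,pk\,|Z_t|\,\E\chi_1/\delta\ge(1-\kappa)(1+\eta)|Z_t| .
\]
The second term gives at most $3M\nu|Y_t|$. Since $pk\le1$, the third gives at most
\[
\frac{p}{m_0}(3M)^2k^2\|P1_{Y_t}\|_2^2\le\frac{18M^2}{\nu}\Big(\gamma^2+\frac{|Y_t|}{N}\Big)|Y_t| .
\]
By \eqref{eq:touch} and Lemma \ref{lm:conc}, $|Y_t|\le3\zeta N$ w.e.h.p. Our choice of constants ensures that $3M\nu+18M^2(\gamma^2+3\zeta)/\nu\le\eta/20$. Using \eqref{eq:touch} again, the last two terms have total mean at most $\frac{\eta}{10}Nu(t+D)+o(N)$. Inserting this in \eqref{eq:bonf} gives
\[
(1+\eta/10)\,u(t+D)\ge(1-\eta/10)(1-\kappa)^2(1+\eta)\,u(t)-o(1),
\]
which implies the claim.
\end{proof}

\subsection{Growth at macroscopic density}
\begin{lemma}\label{lm:large}
There is $C_1=C_1(K,M)$ such that $\E\,q_d(Z_{t+D})\le\psi_d(u(t))+C_1\sqrt\kappa$ for $1\le d\le M$ and large $n$, uniformly over bounded time intervals.
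\end{lemma}
\begin{proof}
Let $h_j$ be the number of clean shortcuts into block $j$ that come from blocks of $Z_t$ at distance more than $3M$ from $j$. We compare $h_j$ with $k|Z_t|/N$, using three facts.
\begin{itemize}
\item By \eqref{eq:gap} and Cauchy--Schwarz, $\sum_j\big|(P1_{Z_t})(j)-|Z_t|/N\big|\le\gamma N$.
\item By (R1) and (R2), at most $2\kappa kN$ directed shortcuts are not clean.
\item Each entry of $P$ is at most $\gamma+1/N$. So at most $7M(\gamma+1/N)k$ shortcuts enter a given block from within distance $3M$.
\end{itemize}
Together they give $\sum_j(k|Z_t|/N-h_j)_+\le3\kappa kN$. Call $j$ \emph{supplied} if $h_j\ge k(u(t)-2\sqrt\kappa)$. By Lemma \ref{lm:conc}, w.e.h.p.\ $|Z_t|/N\ge u(t)-\sqrt\kappa$. In that case at most $3\sqrt\kappa N$ blocks are not supplied.

Fix a $d$-stretch $I$ with $\cN(I)\subseteq U$. Let $\Lambda'$ be the union of the blocks of $\cN(I)$, and condition on its first clocks. This determines $\cC(I)$. Let $\Lambda$ be the union of the blocks of $\cC(I)$, and let $\cE$ be the set of all clean shortcuts into $\Lambda$ from outside $\Lambda'$.

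Suppose that every block of $\cN(I)$ is supplied and that $\tau(\Lambda)>t+D/2$. Then at least $m:=k(u(t)-2\sqrt\kappa)_+|\cC(I)|$ trials take place by time $t$. By \eqref{eq:closure}, none of them is successful. By Lemma \ref{lm:trials}(b) and \eqref{eq:pk}, this has conditional probability at most
\[
(1-p')^m\le\exp\big(-\tfrac{\cR}{2}(1-\kappa)(u(t)-2\sqrt\kappa)_+\,\chi_d\big)\le e^{-\cR u(t)\chi_d/2}+5\cR M\sqrt\kappa ,
\]
where we used $\chi_d\le3M$. On the other hand, if $\tau(\Lambda)\le t+D/2$ and $\cN(I)$ is fast, then $I$ meets $Z_{t+D}$. Hence
\[
\P(I\cap Z_{t+D}=\varnothing)\le\psi_d(u(t))+5\cR M\sqrt\kappa+\kappa+\P(\text{some block of $\cN(I)$ is not supplied}).
\]
The average of the last term over all $d$-stretches is at most $9M\sqrt\kappa+o(1)$. The condition $\cN(I)\subseteq U$ fails for at most a fraction $3M\kappa$ of them. Averaging over $I$ proves the lemma.
\end{proof}

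\subsection{The wave leaves a firebreak}
Put $J=\lceil4\eta^{-1}\log(1/\zeta)\rceil$ and $\Delta=(J+3)D$. Neither depends on $\alpha$ or $\rho$.

\begin{lemma}\label{lm:wave}
Fix $\rho\in(0,1)$ and a $\rho$-ready initial configuration. There is a deterministic positive multiple $t_*\le C(1+\log(1/\rho))$ of $D$ with the following property. Let $\cB$ be the set of blocks in which every vertex begins an episode during $[t_*-\Delta,t_*]$ and is not susceptible at time $t_*$. Then $\cB$ is a firebreak w.e.h.p.
\end{lemma}
\begin{proof}
The function $u$ is nondecreasing and $u(D)\ge\rho$. Let $j_0$ be the first $j\ge0$ with $u(jD)\ge\zeta$. For large $n$, Lemma \ref{lm:small} shows that $u(jD)\ge(1+\eta/4)u((j-1)D)$ for $2\le j<j_0$, as long as $j$ stays in a fixed bounded range. Hence $j_0\le3+8\eta^{-1}\log(1/\rho)$.

Now let $u(t)\ge\zeta$. Lemma \ref{lm:large} with $d=1$, together with \eqref{eq:super} and $C_1\sqrt\kappa\le\eta\zeta/2$, gives
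\[
u(t+D)\ge(1+\eta/2)\min\{u(t),z_1\}.
\]
Thus $u((j_0+J)D)\ge z_1$. Put $t_*=(j_0+J+1)D$. By Lemma \ref{lm:large},
\[
\E\,q_d(Z_{t_*})\le\psi_d(z_1)+\zeta\qquad(d\le M).
\]

A block of $Z_{t_*}$ lies in $\cB$ unless it belongs to $Y_{t_*-\Delta}$ or has a waning mark during $[t_*-\Delta,t_*]$. Here $Y_t$ is empty for $t<0$. If $t_*-\Delta=(j_0-2)D\ge0$, then \eqref{eq:touch} gives $\E|Y_{t_*-\Delta}|\le2Nu((j_0-1)D)\le2\zeta N$. Therefore
\[
\E|Z_{t_*}\setminus\cB|\le(2\zeta+\alpha b\Delta)N\le3\zeta N .
\]
By \eqref{eq:qd}, $\E\,q_d(\cB)\le\psi_d(z_1)+4M\zeta$ for $d\le M$, and Lemma \ref{lm:conc} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tree}}\label{sec:close}
\subsection{Hiding the recovery times}
Fix a deterministic initial configuration and a time $t$. The \emph{visible history} up to time $t$ records the times and directed edges of all infection attempts, and the times at which each vertex becomes susceptible. It determines when each episode begins and which vertices are susceptible at each moment. It does not record recoveries.

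\begin{lemma}\label{lm:hidden}
Given the visible history up to time $t$, the states of the vertices at time $t$ are independent. A non-susceptible vertex whose current episode began at or after time $t-s$ is infected with conditional probability at least $e^{-(1+3\la)s}$.
\end{lemma}
\begin{proof}
Let $\la_v\le3\la$ be the sum of the rates of the edges at $v$. The likelihood of a trajectory, with its attempts recorded, is a product with one factor for each episode and one for each initially immune vertex. Given the visible history, the factor of an episode depends only on its own recovery time. The only constraint on that time is that it comes after the last attempt of the episode and before the end of the episode. This proves independence.

Consider an unfinished episode of $v$. Let $a\le s$ be the time elapsed since its last attempt, or since its beginning if there was no attempt. The conditional probability that $v$ is still infected is
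\[
\frac{e^{-(1+\la_v)a}}{e^{-(1+\la_v)a}+\int_0^ae^{-(1+\la_v)r}e^{-\alpha(a-r)}\,dr},
\]
and the denominator is at most $1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:round}}
Let $t_*$ and $\cB$ be given by Lemma \ref{lm:wave}, and put $s_*=t_*+T_2$. Since $\log(1/\rho)=C_2/\alpha$, we have $t_*\le C/\alpha$. W.e.h.p.\ $\cB$ is a firebreak, and then \eqref{eq:sizeB} gives (i). In Steps 1--3 we work conditionally on a history up to time $t_*$ for which $\cB$ is a firebreak. Call a vertex \emph{late} if it is infected at some time in $[t_*+1/\alpha,s_*]$. By Lemma \ref{lm:trough}, w.e.h.p.\ there are at most $e^{-\theta_0/(2\alpha)}n$ late vertices, which is (ii).

\emph{Step 1: the configuration at time $s_*$.} Call a vertex \emph{stale} if it has no waning mark in $[t_*+1/\alpha,s_*]$. Vertices are stale independently with probability $e^{1-B}/\la$. Every vertex that is not susceptible at time $s_*$ is late or stale. Since $\ell\le2A\la$, we have $|V|\le2A\la n$. So the expected number of stale vertices is at most $6Ae^{-B}n\le\ep n/4$, and (iii) holds w.e.h.p.

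Put $x=\delta e^{-B}$. Call a block \emph{occupied} if it contains a non-susceptible vertex at time $s_*$. Call it \emph{clogged} if more than $\kappa k/2$ of its junctions have a shortcut that is not clean at time $s_*$.

A block contains a stale vertex with probability at most $3x$. A shortcut has a stale interior vertex with probability $y\le\ell e^{1-B}/\la$. The definition of $p$ gives $\ell\le(1+\mu)\log(1/p)$, so
\[
y\le6e^{-B}\min\{A,\log(1/p)\}.
\]
Consider the number of junctions in a given block whose shortcut has a stale interior vertex. Its mean is $ky\le\kappa k/8$. Its variance is at most $2ky$, since each shortcut is counted at most twice. By Chebyshev's inequality it exceeds $\kappa k/4$ with probability at most
\[
\frac{128\,y}{\kappa^2k}\le\frac{768\log(1/p)}{\kappa^2\delta k}\,x\le\frac{\eta x}{16}.
\]
The last inequality holds for small $p_0$ by \eqref{eq:pk}, whatever the values of $A$ and $B$. Each late vertex affects at most two blocks, and $2e^{-\theta_0/(2\alpha)}n\le\eta xN/100$ for small $\alpha$. By Lemma \ref{lm:conc}, w.e.h.p.
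\begin{equation}\label{eq:few}
\text{at most $4xN$ blocks are occupied and at most $\eta xN/8$ are clogged.}
\end{equation}

Conversely, each block of $\cB$ contains a vertex with no waning mark in $[t_*,s_*]$ with probability at least $1-e^{-x}\ge x/2$, independently of the others. Such a block is occupied. Let $\Sigma$ be the set of blocks of $\cB$ that are occupied and not clogged. By \eqref{eq:sizeB} and \eqref{eq:few}, w.e.h.p.
\begin{equation}\label{eq:sigma}
|\Sigma|\ge\eta xN/8 .
\end{equation}

\emph{Step 2: the new set $U$.} We use the standard pruning procedure for expanders with faults; compare \cite{Upf}. Let $X_0$ be the set of occupied or clogged blocks, so that $0<|X_0|\le5xN$. Start from $X=X_0$. As long as some block outside $X$ has more than $\kappa k/2$ junctions matched into $\cN(X)$, add the first such block to $X$.

If $|X|$ reached $2|X_0|$, then at that moment $e(X,\cN(X))\ge\kappa k|X|/4$. But $|\cN(X)|\le3M|X|$, so \eqref{eq:mix} would give
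\[
e(X,\cN(X))\le k|X|\big(30Mx+\gamma\sqrt{3M}\big)<\kappa k|X|/4 .
\]
Hence the procedure stops with $|X|\le10xN\le\kappa N$. Let $U$ now denote the complement of the final set $X$. Then $U^\circ$ is the complement of $\cN(X)$. A block of $U$ is neither occupied nor clogged, and it has at most $\kappa k/2$ junctions matched outside $U^\circ$. So (R1) and (R2) hold at time $s_*$.

\emph{Step 3: candidates for restarting the wave.} By \eqref{eq:mix} and \eqref{eq:sigma},
\[
e(\Sigma,X)\le k|\Sigma|\big(10x+\gamma\sqrt{80/\eta}\big)\le k|\Sigma|/4 .
\]
So at least half of the blocks of $\Sigma$ have at most $k/2$ junctions matched into $X$. These blocks are not clogged, so each has a junction with a clean shortcut into $U$. In each of them take the first such junction, and then the non-susceptible vertex of the block nearest to it, with ties broken in a fixed way. Call this vertex a \emph{candidate}. There are at least $\eta xN/16$ candidates. Since $\Sigma\subseteq\cB$, the current episode of each candidate began at or after time $t_*-\Delta$.

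\emph{Step 4: enough candidates are infected.} The sets $\cB$, $\Sigma$, $U$ and the candidates are functions of the visible history up to the deterministic time $s_*$. Steps 1--3 show that w.e.h.p.\ this history is one for which (R1) and (R2) hold and there are at least $\eta xN/16$ candidates. We now condition only on such a visible history. By Lemma \ref{lm:hidden} and a Chernoff bound, w.e.h.p.\ at least
\[
\frac{\eta x}{32}\,e^{-(1+3\la)(T_2+\Delta)}N
\]
candidates are infected at time $s_*$.

Restart the process from such a configuration. Each infected candidate is joined to a block of $U$ by a path of at most $b+\ell$ edges whose other vertices are susceptible. With probability at least $c$, the directed edges of this path and the ring edges within that block are all open and have total delay at most $D$. In that case the block lies in $Z_D$, by \eqref{eq:closure}. Each block is the target of at most $k$ candidates. So the new configuration satisfies
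\[
u(D)\ge\frac{c\,\eta x}{32k}\,e^{-(1+3\la)(T_2+\Delta)}\ge e^{-C_2/\alpha}
\]
if $C_2$ is large enough. This choice is not circular, because the middle expression does not involve $\rho$. This proves (R3). \qed

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The matching satisfies \eqref{eq:gap} with probability tending to one. Take $U$ to be the set of all blocks. Then the initial configuration satisfies (R1) and (R2). At least $\ep N$ blocks contain an infected vertex, so \eqref{eq:touch} gives $u(D)\ge\ep/2\ge\rho$ for small $\alpha$. Hence the initial configuration is $\rho$-ready.

Apply Proposition \ref{prop:round} repeatedly, using the strong Markov property, with $t_j=s_{j-1}+t_*$ and $s_j=t_j+T_2$. Then (iv) holds by construction. Each round fails with probability at most $e^{-c'n}$, uniformly over ready configurations. A union bound gives the theorem with $c_\alpha=c'/2$.
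\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Start the process on $G(n,L,\ell)$ with the whole ring infected. Seen from a uniform ring vertex, the graph converges locally in probability to $\mathbb T(L,\ell)$. By Lemma \ref{lm:conc} and the propagation bound in its proof, for each fixed $t$ the susceptible fraction of the ring at time $t$ converges in probability to $s(t)$.

Fix a time interval of length $2C/\alpha$. By (iv), with probability tending to one it contains $t_j$ and $s_j$ for some $j$. These times are combinations of $D$ and $T_2$ with nonnegative integer coefficients. Within the interval they therefore range over a finite set that does not depend on $n$. By (i) and (iii), the minimum of $s$ over this set is at most $1-z+\ep$, and its maximum is at least $1-\ep$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lm:param}}\label{app:param}
Put $s_0=\cR z/2$. The equation for $z$ gives $\cR=2(1+s_0)^2/(2+s_0)$, and so
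\[
\frac{\cR}{(1+s_0)^3}=\frac{2}{(1+s_0)(2+s_0)}<1 .
\]
Take $z_1=(1-\ep')z$ and $s=\cR z_1/2$, where $\ep'\in(0,\ep)$ is so small that $\cR(1+s)^{-3}<1$ for all $\cR\in K$. By strict concavity, $1-(1+s)^{-2}>z_1$. By compactness there is $\eta\in(0,1/2)$ such that, for all $\cR\in K$,
\begin{equation}\label{eq:limit}
z_1\ge\eta,\qquad1-(1+s)^{-2}\ge(1+2\eta)z_1,\qquad\frac{\cR}{(1+s)^2(1+s-\eta)}\le1-2\eta .
\end{equation}

Now let $\delta_0\to0$. Then $\la\ge1/\delta_0\to\infty$ and $M\delta\to\infty$. Except with probability $4\delta$, both end blocks of a $d$-stretch $I$ are open, and then $|\cC(I)|=O+G_1+G_2$. Here $O$ is the number of open blocks in $I$, so $\E(d-O)\le2\delta d$. The variables $G_1,G_2$ are the lengths of the two runs outside $I$. They are independent, with $\P(G_i\ge m)=(1+1/\la)^{-bm}$ for $m\le M$. So $\delta G_1$ and $\delta G_2$ converge in law to independent $\mathrm{Exp}(1)$ variables. It follows that
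\[
\psi_d(z_1)-\frac{e^{-s\delta d}}{(1+s)^2}\longrightarrow0,
\]
uniformly for $\cR\in K$ and for $\delta d$ in any bounded set.

With $d=1$, \eqref{eq:limit} gives $1-\psi_1(z_1)\ge(1+\eta)z_1$ for small $\delta_0$. The function $1-\psi_1$ is concave, vanishes at $0$, and has derivative $\cR\,\E\chi_1/2$ there. This proves \eqref{eq:super}. Since $0\le\psi_d\le1$, the left side of \eqref{eq:dual} converges uniformly to
\[
\cR\int_0^\infty\frac{e^{-(1-\eta+s)y}}{(1+s)^2}\,dy=\frac{\cR}{(1+s)^2(1+s-\eta)} .
\]
By \eqref{eq:limit}, \eqref{eq:dual} holds for small $\delta_0$. \qed

\section{Proof of Lemma \ref{lm:conc}}\label{app:conc}
Use the graphical representation, with independent Poisson processes of recovery marks, waning marks and infection arrows. Fix $r'>r$. Let $F_v'$ be the event $F_v$ for the process run only on the ball of radius $r'$ around $v$. Let $F_v''$ be the event that, inside this ball, a chain of arrows with increasing times in $[0,t]$ leads from distance $r'$ to within distance $r$ of $v$. Then $|1_{F_v}-1_{F'_v}|\le1_{F''_v}$. Degrees are at most $3$ and infection rates are at most $\la$, so
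\[
\P(F_v'')\le3^{r+1}\frac{(3\la t)^{r'-r}}{(r'-r)!}.
\]
The ratio $|V|/n$ is constant, so we can choose $r'$, independently of $n$, with $\sum_v\P(F''_v)\le\ep'n/4$. Both $F'_v$ and $F''_v$ depend only on the clocks within distance $r'$ of $v$. Split $V$ into a bounded number of classes such that vertices in the same class are more than $2r'$ apart. Hoeffding's inequality in each class shows that, w.e.h.p., both $\sum_v1_{F'_v}$ and $\sum_v1_{F''_v}$ are within $\ep'n/4$ of their means. The lemma follows. \qed

\end{document}
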